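\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{define}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Stochastic flocking models with local alignment:\\ existence under a first moment, mean-field limit and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kinetic flocking equations with Motsch-Tadmor or strong local alignment, driven by a common multiplicative noise. Debussche and Rosello constructed martingale solutions for initial densities in $L^p$, $p>2$, with velocity moments of high order. We show that a first moment is enough: the datum may be any probability measure in the Motsch-Tadmor case, and any probability density in the case of strong local alignment. For the Motsch-Tadmor model with regular coefficients, we then prove strong existence, pathwise uniqueness and the mean-field limit of the unregularized particle system, for all compactly supported data and for generic data. This cannot be extended to all data: in dimension $d\ge2$, uniqueness fails for a smooth, radial, compactly supported weight and an initial density in the Schwartz class, even without noise.
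\end{abstract}

\tableofcontents

\section{Introduction, main results}

\subsection{Flocking with local alignment and common noise}

Flocking models describe how agents which only react to one another come to move as a group. In the model of Cucker and Smale \cite{CS}, each agent is attracted to the velocities of the others, with a weight $\psi$ depending on their relative position. Motsch and Tadmor \cite{MT} divide this force by the total influence felt by the agent, so that a small group is not frozen by the presence of a large and distant one. Let $\mu$ be the distribution of the agents in the variable $z=(x,v)\in\R^{2d}$, with spatial density $\rho=\int\mu(\cdot,dv)$ and momentum $j=\int v\,\mu(\cdot,dv)$. The two forces are
\[
L^{CS}[\mu](z)=\int\psi(x-y)(w-v)\,d\mu(y,w),\qquad
L^{MT}[\mu](z)=u[\mu](x)-v,\qquad u[\mu]=\frac{\phi*j}{\phi*\rho},
\]
where the short-range weight $\phi$ has compact support. Quotients are set to zero where the denominator vanishes. A random environment and a random perturbation of $\psi$ are modelled by a real Brownian motion $\beta$ and the coefficient
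\[
K[\mu](z)=F(x)+\int\tpsi(x-y)(w-v)\,d\mu(y,w).
\]
This gives the particle system
\begin{equation}\label{particles}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=(L^{CS}+L^{MT})[\mu^N_t](Z^i_t)\,dt+K[\mu^N_t](Z^i_t)\circ d\beta_t ,
\end{equation}
where $Z^i=(X^i,V^i)$. Its empirical measure $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{Z^i_t}$ solves
\begin{equation}\label{MT}
d\mu_t+\Big[v\cdot\nabla_x\mu_t+\nabla_v\cdot\big((L^{CS}[\mu_t]+u[\mu_t]-v)\mu_t\big)\Big]dt+\nabla_v\cdot(K[\mu_t]\mu_t)\circ d\beta_t=0 .
\end{equation}
When $\mu_t$ has a density $f_t$ and $\phi$ concentrates at the origin, $u$ formally becomes $u_0[f]=j/\rho$. The result is the equation with strong local alignment,
\begin{equation}\label{SLA}
df_t+\Big[v\cdot\nabla_xf_t+\nabla_v\cdot\big((L^{CS}[f_t]+u_0[f_t]-v)f_t\big)\Big]dt+\nabla_v\cdot(K[f_t]f_t)\circ d\beta_t=0 .
\end{equation}

Without noise, Karper, Mellet and Trivisa \cite{KMT1,KMT2} solved both equations for bounded densities with finite second moments, and justified the passage from the first to the second. Debussche and Rosello \cite{DR} carried these results over to the stochastic case, for smooth coefficients and under the assumption
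\begin{equation}\label{DRhyp}
\int f_0^{\,p}\,dz+\int(|x|^\delta+|v|^k)f_0\,dz<\infty,\qquad p=1+\frac1\theta,\quad k>\frac{\max(d+2,4)}{1-\theta},
\end{equation}
with $\delta>1$ and $\theta\in(0,1)$. Their solutions are weak in the probabilistic sense. They obtain uniqueness and the mean-field limit for a regularized equation only, and they point out the mean-field limit of \eqref{particles} as a delicate, unanswered question.

More is known about the deterministic Motsch-Tadmor equation. For compactly supported data, Gao and Xue \cite{GX} obtain existence and stability of measure-valued solutions by a particle method, and Kldiashvili, Rossi and Trussardi \cite{KRT} study propagation of chaos uniformly in time. Shvydkoy \cite{Sh} constructs weak solutions for a wide class of rough weights, starting from compactly supported densities in $L^p$, $p>1$. For data with a second moment and unbounded support, Ha and Wang \cite{HW} construct a unique Lagrangian solution. Their weight is positive, decays slowly and has a Lipschitz logarithm, which excludes compact supports. In the presence of a common noise, the mean-field limits of \cite{ChS,Ro} concern the Cucker-Smale force alone.

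The present paper has two aims. The first is to reduce \eqref{DRhyp} to a first moment, which is needed in general to define the coefficients. The second is to examine uniqueness and the mean-field limit for \eqref{MT}. We prove that both hold for compactly supported data and for generic data, and that both can fail under the assumptions of \cite{DR}.

\subsection{Assumptions and main results}

Fix $T>0$. We denote by $\cP_q$ the set of probability measures on $\R^{2d}$ with a finite moment of order $q$, endowed with the Wasserstein distance $W_q$. We write $\jb z=(1+|z|^2)^{1/2}$ and $m(\mu)=\int\jb z\,d\mu$. The following assumption is always in force.
\begin{itemize}
\item[(A)] The functions $\psi,\tpsi$ are bounded and continuous, and $F$ is continuous with $|F(x)|\le C(1+|x|)$. The weight $\phi\ge0$ is continuous and, for some $0<r_1<r_2$, satisfies $\inf_{B(0,r_1)}\phi>0$ and $\operatorname{Supp}\phi\subset B(0,r_2)$.
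\end{itemize}
For uniqueness we need some regularity.
\begin{itemize}
\item[(B)] The functions $\psi,\phi,F$ are Lipschitz, $\tpsi$ and $F$ are $C^2$, and $|\nabla\tpsi(x)|\le C(1+|x|)^{-1-\epsilon}$ for some $\epsilon>0$.
\end{itemize}
All the Cucker-Smale weights $\tpsi(x)=\lambda(1+|x|^2)^{-\gamma}$, $\gamma\ge0$, satisfy (B). As in \cite{DR}, the equations are understood in It\^o form, with the drift
\[
\cB[\mu]=L^{CS}[\mu]+L^{MT}[\mu]+S[\mu],\qquad S[\mu](z)=\frac12\int\tpsi(x-y)\big(K[\mu](y,w)-K[\mu](z)\big)d\mu(y,w),
\]
and the operator $\mathcal L[\mu]\Psi=v\cdot\nabla_x\Psi+\cB[\mu]\cdot\nabla_v\Psi+\frac12K[\mu]K[\mu]^T:\nabla_v^2\Psi$.

\begin{define}
Consider a filtered probability space carrying a Brownian motion $\beta$, and let $\mu_0\in\cP_1$. A solution of \eqref{MT} on this basis is an adapted process $\mu$ with paths in $C([0,T];\cP_1)$ such that, for all $\Psi\in C_c^\infty(\R^{2d})$,
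\begin{equation}\label{weak}
\jb{\mu_t,\Psi}=\jb{\mu_0,\Psi}+\int_0^t\jb{\mu_s,\mathcal L[\mu_s]\Psi}\,ds+\int_0^t\jb{\mu_s,K[\mu_s]\cdot\nabla_v\Psi}\,d\beta_s .
\end{equation}
For \eqref{SLA}, we require $\mu_t=f_t\,dz$ for all $t$ and replace $u$ by $u_0$. A martingale solution is a solution on some basis. A solution is strong if it is adapted to the completed filtration of $\beta$. Pathwise uniqueness holds for $\mu_0$ if any two solutions issued from $\mu_0$ on a common basis coincide.
\end{define}

\begin{theorem}[Motsch-Tadmor flocking from measure data]\label{thm1}
Assume {\normalfont(A)} and let $\mu_0\in\cP_1$.
\begin{enumerate}[(i)]
\item Equation \eqref{MT} has a martingale solution issued from $\mu_0$. If $\mu_0=f_0\,dz$, it can be chosen so that $\mu_t=f_t\,dz$ for all $t$, with $\E\sup_t\|f_t\|_{L^p}^p\le C_p\|f_0\|_{L^p}^p$ for all $p\in(1,\infty)$.
\item Let $q\ge1$. If $\int|z|^qd\mu_0<\infty$, every solution satisfies $\E\sup_t\int|z|^qd\mu_t<\infty$. When $F$ is bounded, the same statement holds with $|v|^q$ in place of $|z|^q$.
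\item Any sequence of martingale solutions whose data converge to $\mu_0$ in $\cP_1$ is tight in $C([0,T];\cP_1)$, and its limit points in law are martingale solutions issued from $\mu_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Strong local alignment from integrable data]\label{thm2}
Assume {\normalfont(A)} and let $f_0$ be a probability density with $\int|z|f_0\,dz<\infty$. Then \eqref{SLA} has a martingale solution issued from $f_0$. More precisely, let $f^r$ be the solution constructed in Theorem \ref{thm1} for the weight $\phi_r=r^{-d}\phi(\cdot/r)$. The family $(f^r)_{r>0}$ is tight in $C([0,T];\cP_1)$. Each limit point in law as $r\to0$ solves \eqref{SLA} and satisfies the $L^p$ and moment bounds of Theorem \ref{thm1}.
\end{theorem}

Finite kinetic energy is part of the definition of a solution in \cite{DR}, but not of ours. It follows from (ii) when $\mu_0\in\cP_2$, or when $F$ is bounded and the initial energy is finite. The two cases are distinguished because the noise feeds $|F(x)|^2$ into the energy.

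\begin{theorem}[Strong solutions and mean-field limit]\label{thm3}
Assume {\normalfont(A)} and {\normalfont(B)}. Let $\mathcal U$ be the set of those $\mu_0\in\cP_1$ for which pathwise uniqueness holds for \eqref{MT}.
\begin{enumerate}[(i)]
\item The set $\mathcal U$ contains every compactly supported probability measure, and is a dense $G_\delta$ subset of $\cP_1$.
\item For $\mu_0\in\mathcal U$, there is a strong solution $\mu$ on every basis. If $\nu^n$ are solutions on the same basis and $\nu^n_0\to\mu_0$ in $\cP_1$, then $\E\sup_tW_1(\nu^n_t,\mu_t)^q\to0$ for all $q\in[1,\infty)$. This applies to the empirical measures of \eqref{particles}, which is globally well posed.
\item Let $\mu_0$ be compactly supported. There are constants $C_M$ and stopping times $\tau_M$, almost surely equal to $T$ for $M$ large enough, such that every solution $\nu$ on the same basis with $\nu_0\in\bigcup_{q>2}\cP_q$ satisfies
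\begin{equation}\label{stability}
\E\Big[\sup_{t\le\tau_M}W_2(\mu_t,\nu_t)^2\Big]\le C_M\,W_2(\mu_0,\nu_0)^2 .
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{stability}, the particle system converges in probability at the same rate as its initial data. The last result shows that compact support cannot be traded for smoothness and fast decay.

\begin{theorem}[Non-uniqueness]\label{thm4}
Let $d\ge2$, let $\psi=\tpsi=0$, let $F$ be constant (possibly zero), and let $\phi\in C_c^\infty(\R^d)$ be the radially non-increasing weight
\begin{equation}\label{badphi}
\phi(x)=\exp\big(-\log^2(1-|x|^2)\big)\,\mathbf 1_{|x|<1}.
\end{equation}
There is a probability density $f_0$ in the Schwartz class, with bounded support in $v$, from which \eqref{MT} has two distinct strong solutions with bounded densities. Each of them is a limit of empirical measures of \eqref{particles} whose initial values converge to $f_0$ in $\cP_1$.
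\end{theorem}

We know of no earlier example of this kind, even for $F=0$. Uniqueness for \eqref{SLA} is not addressed here.

In Section \ref{sec2} we solve \eqref{MT} for compactly supported data, without regularizing the quotient $u$. The main point is that the noise does not send part of the support to infinity in finite time. In Section \ref{sec3} we derive estimates which use only the first moment, and an averaging lemma along characteristics. They give Theorems \ref{thm1} and \ref{thm2}. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{sec4}.

\section{Compactly supported data}\label{sec2}

We first record a convex form of the covering inequality of \cite[Lemma 5.2]{KMT1}. For powers of $|v|$, it also appears in \cite{DR}.

\begin{lemma}\label{cover}
Let $\mu\in\cP_1$. Then $\phi*\rho>0$ holds $\rho$-a.e.\ and, for every convex $G:\R^d\to\R^+$,
\[
\int G(u[\mu])\,d\rho\le C_\phi\int G(v)\,d\mu,\qquad C_\phi=C_d\Big(\frac{r_2}{r_1}\Big)^d\frac{\sup\phi}{\inf_{B(0,r_1)}\phi}.
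\]
In particular $C_{\phi_r}=C_\phi$. For $u_0$, the inequality holds with constant $1$.
\end{lemma}

\begin{proof}
Partition $\R^d$ into cubes $Q$ of diameter $r_1/2$. On $Q$ we have $\phi*\rho\ge\rho(Q)\inf_{B(0,r_1)}\phi$, which gives the positivity. A ball of radius $r_2$ meets at most $C_d(r_2/r_1)^d$ cubes. Hence $\int\frac{\phi(x-y)}{\phi*\rho(x)}\,d\rho(x)\le C_\phi$ for every $y$. It remains to integrate Jensen's inequality
\[
G(u[\mu](x))\le\int\frac{\phi(x-y)}{\phi*\rho(x)}\,G(w)\,d\mu(y,w)
\]
against $\rho$. For $u_0$, Jensen's inequality alone is enough.
\end{proof}

Unless stated otherwise, the constants in $\lesssim$ depend only on $d$, $T$, the exponents involved, and upper bounds for $\|\psi\|_\infty$, $\|\tpsi\|_\infty$, $\sup|F(x)|/(1+|x|)$ and $C_\phi$. A family of coefficients sharing such bounds is called \emph{uniform}. The definitions give
\begin{equation}\label{sublinear}
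|L^{CS}[\mu](z)|+|K[\mu](z)|+|S[\mu](z)|\lesssim\jb z+m(\mu).
\end{equation}

\subsection{Flow of characteristics}

\begin{proposition}\label{flow}
Assume {\normalfont(B)} and let $\mu_0$ have compact support $\Sigma$. There is a continuous $C(\Sigma;\R^{2d})$-valued process $Z=(X,V)$ on $[0,T]$, adapted to the completed filtration of $\beta$, such that for every $a\in\Sigma$, with $\mu_t=(Z_t)_\#\mu_0$,
\begin{equation}\label{chara}
dX_t(a)=V_t(a)\,dt,\quad dV_t(a)=\cB[\mu_t](Z_t(a))\,dt+K[\mu_t](Z_t(a))\,d\beta_t,\quad Z_0(a)=a .
\end{equation}
The process $\mu$ is a strong solution of \eqref{MT}, and
\begin{equation}\label{holder}
\E\int|V_t-V_s|\,d\mu_0\lesssim m(\mu_0)\,|t-s|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: local existence.} We apply the transformation of Doss and Sussmann \cite{Doss,Suss} in the Banach space $\cE=C(\Sigma;\R^d)$, whose norm is denoted by $\|\cdot\|$. For $X,V\in\cE$ and $\mu=(X,V)_\#\mu_0$, set
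\begin{align*}
(A(X)V)(a)&=\int\tpsi(X(a)-X(b))\,(V(b)-V(a))\,d\mu_0(b),\\
\mathcal N(X,V)(a)&=(L^{CS}+L^{MT})[\mu](X(a),V(a)).
\end{align*}
The denominator $a\mapsto\int\phi(X(a)-X(b))\,d\mu_0(b)$ is continuous on $\Sigma$. It is positive, because every neighbourhood of $a$ has positive mass. It is therefore bounded from below, locally uniformly in $X$, and $\mathcal N$ is locally Lipschitz on $\cE^2$. Moreover $\|\mathcal N(X,V)\|\lesssim\|V\|$.

For fixed $X$, the flow of the affine field $V\mapsto F(X)+A(X)V$ is
\[
\Gamma(c,X,V)=e^{cA(X)}V+\int_0^ce^{rA(X)}F(X)\,dr,\qquad c\in\R .
\]
It is of class $C^2$ on $\R\times\cE^2$. Put $\mathcal R(c,X,V)=e^{cA(X)}\mathcal N(X,V)+D_X\Gamma(c,X,V)V$. For each path of $\beta$, consider the ordinary differential equation
\[
\dot X_t=V_t,\qquad\dot U_t=\mathcal R(-\beta_t,X_t,V_t),\qquad\text{where }V_t:=\Gamma(\beta_t,X_t,U_t),
\]
with $(X_0,U_0)(a)=a$. Its right-hand side is continuous, locally Lipschitz in $(X,U)$ and bounded on bounded sets. It has a unique maximal solution, which is adapted. Either this solution is defined on $[0,T]$, or $\|V_t\|$ is unbounded on $[0,\tau^*)$ for some lifetime $\tau^*\le T$.

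Differentiating the group law $\Gamma(c,X,\Gamma(c',X,V))=\Gamma(c+c',X,V)$ in $X$ shows that, for every fixed $c$,
\begin{equation}\label{shifted}
\frac d{dt}\Gamma(c,X_t,U_t)=\mathcal R(c-\beta_t,X_t,V_t).
\end{equation}
At $c=\beta_t$, the right-hand side is $\mathcal N(X_t,V_t)$, while $\partial_c\Gamma=K[\mu_t](Z_t)$ and $\frac12\partial_c^2\Gamma=S[\mu_t](Z_t)$. It\^o's formula thus gives \eqref{chara} up to the lifetime. It does so as well in any larger filtration for which $\beta$ is a Brownian motion, and for a random label $a$ measurable at time $0$.

\emph{Step 2: moments.} Let $\sigma_M$ be the first time at which $\|Z_t\|\ge M$. For $q\in\{1,2\}$, set $\Phi(t)=\E\int\sup_{s\le t\wedge\sigma_M}\jb{Z_s}^q\,d\mu_0$, which is finite. By \eqref{sublinear}, Lemma \ref{cover} and the Burkholder-Davis-Gundy inequality,
\[
\Phi(t+h)\lesssim\Phi(t)+h^{q/2}\Phi(t+h),\qquad h\le1.
\]
We choose $h$ small, iterate, and let $M\to\infty$. With the supremum taken over the interval of existence, this gives
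\begin{equation}\label{lagmom}
\E\int\sup_t\jb{Z_t}^q\,d\mu_0\lesssim\int\jb z^q\,d\mu_0,\qquad q=1,2 .
\end{equation}

\emph{Step 3: no explosion.} Fix a path for which $I=\int\sup_t\jb{Z_t}^2d\mu_0$ is finite, and suppose that the solution explodes at $\tau^*\le T$. In this step, $C$ may depend on $I$, $\Sigma$ and the coefficients. For each $a$, the operator $A(X)$ is bounded for the seminorm $|Y(a)|+\|Y\|_{L^1(\mu_0)}$, uniformly in $a$ and $X$. The same is then true of $e^{cA(X)}$ for $|c|\le1$. It follows that
\begin{equation}\label{G1}
|\Gamma(c,X_t,V_t)(a)-V_t(a)|\le C|c|\,\jb{Z_t(a)},\qquad|c|\le1 .
\end{equation}
Next, writing $\Gamma_r=\Gamma(r,X,V)$, we have $D_X\Gamma(c,X,V)V=\int_0^ce^{(c-r)A(X)}Q_r\,dr$ with
\[
Q_r(a)=DF(X(a))V(a)+\int\nabla\tpsi(X(a)-X(b))\cdot(V(a)-V(b))\,\big(\Gamma_r(b)-\Gamma_r(a)\big)\,d\mu_0(b).
\]
Let $\eta_t(a)=\int|\nabla\tpsi(X_t(a)-X_t(b))|\,d\mu_0(b)$. At time $t$, \eqref{G1} yields $\|Q_r\|_{L^1(\mu_0)}\le C$ and $|Q_r(a)|\le C\jb{Z_t(a)}+C\jb{Z_t(a)}^2\eta_t(a)$. Therefore
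\begin{equation}\label{G2}
|\mathcal R(c,X_t,V_t)(a)|\le C\big(1+\|Z_t\|+|c|\,\|Z_t\|^2\,\eta_t(a)\big),\qquad|c|\le1 .
\end{equation}
To control the quadratic term, we use that a fast particle spends little time near most of the others.

For large $R$, let $t_R$ be the first time at which $\|V_t\|=R$. Choose $a\in\Sigma$ and a unit vector $e$ with $V_{t_R}(a)=Re$. Let $s_R<t_R$ be the last time before $t_R$ at which $e\cdot V_t(a)=R/2$. Since $s_R\ge t_{R/2}$, both times tend to $\tau^*$ as $R\to\infty$. The oscillation $o_R$ of $\beta$ on $[s_R,t_R]$ thus tends to zero. On this interval, $\|Z_t\|\le CR$ and $e\cdot V_t(a)\ge R/2$.

If $\sup_t|V_t(b)|\le R/4$, then $e\cdot(X_t(a)-X_t(b))$ increases at speed at least $R/4$ on $[s_R,t_R]$. By (B), this gives $\int_{s_R}^{t_R}|\nabla\tpsi(X_t(a)-X_t(b))|\,dt\le C/R$. The remaining labels $b$ have mass at most $16I/R^2$. Hence $\int_{s_R}^{t_R}\eta_t(a)\,dt\le C/R$. Integrating \eqref{shifted} with $c=\beta_{s_R}$ gives
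\[
\Gamma(\beta_{s_R}-\beta_{t_R},X_{t_R},V_{t_R})-V_{s_R}=\int_{s_R}^{t_R}\mathcal R(\beta_{s_R}-\beta_t,X_t,V_t)\,dt .
\]
By \eqref{G1} and \eqref{G2}, we deduce
\[
R/2\le|V_{t_R}(a)-V_{s_R}(a)|\le CR\,(o_R+t_R-s_R),
\]
which is absurd for large $R$.

The flow is therefore almost surely global. We obtain \eqref{weak} by applying It\^o's formula to $\Psi(Z_t(a))$ and integrating in $a$ with the stochastic Fubini theorem. Finally, \eqref{holder} follows from \eqref{chara}, \eqref{sublinear}, Lemma \ref{cover}, the Burkholder-Davis-Gundy inequality and \eqref{lagmom} with $q=1$.
\end{proof}

The process $\kappa_t=\min_{a\in\Sigma}\phi*\rho_t(X_t(a))$ is continuous and positive. Consequently, the stopping times
\begin{equation}\label{tauM}
\tau_M=\inf\{t\ge0:\ \|Z_t\|\ge M\text{ or }\kappa_t\le1/M\}\wedge T
\end{equation}
are almost surely equal to $T$ for $M$ large enough.

\subsection{Transport of densities}

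\begin{proposition}\label{Lp}
In Proposition \ref{flow}, assume that the coefficients are smooth and that $\mu_0=f_0\,dz$. Let $0\le g_0\le f_0$. Then $(Z_t)_\#(g_0\,dz)$ has a density $g_t$ for all $t$, and
\[
\E\sup_t\|g_t\|_{L^p}^p\lesssim\|g_0\|_{L^p}^p,\qquad1<p<\infty .
\]
If $\tpsi=0$, we also have $\|g_t\|_{L^\infty}\lesssim\|g_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Fix $M$ large and regard $\mu_{t\wedge\tau_M}$ as given in \eqref{chara}. Replace the denominator of $u$ by $h(\phi*\rho)$, where $h\ge1/(4M)$ is smooth and $h(s)=s$ for $s\ge1/(2M)$. Then multiply all coefficients by a smooth cutoff equal to $1$ on $\{|z|\le M+1\}$. The new coefficients and their derivatives are bounded uniformly in $(t,\omega)$, so they generate a flow of diffeomorphisms \cite[Theorem 4.6.5]{Ku}. Up to time $\tau_M$, they agree with the original ones near $Z_t(\Sigma)$, and this flow extends $Z$.

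For an equation $dZ=b\,dt+\sigma\,d\beta$, the Jacobian $J$ of the flow satisfies Liouville's formula
\[
d\log J=\big(\operatorname{div}b-\tfrac12\operatorname{tr}[(D\sigma)^2]\big)dt+\operatorname{div}\sigma\,d\beta .
\]
Here $\sigma=(0,K)$ and $D_vK=-(\tpsi*\rho)\,\mathrm{Id}$, so that $\frac12\operatorname{tr}[(D\sigma)^2]=\frac d2(\tpsi*\rho)^2=\nabla_v\cdot S$. Letting $M\to\infty$, we get
\[
J_t(a)=\exp\Big(-d\int_0^t\big(1+\psi*\rho_s(X_s(a))\big)ds-d\int_0^t\tpsi*\rho_s(X_s(a))\,d\beta_s\Big).
\]
Both integrands are bounded, hence $\E\sup_tJ_t(a)^{1-p}\lesssim1$ by Doob's inequality. The result follows from $g_t(Z_t(a))=g_0(a)/J_t(a)$ and $\|g_t\|_{L^p}^p=\int g_0^pJ_t^{1-p}\,da$.
\end{proof}

\section{Weak convergence of solutions}\label{sec3}

\subsection{Uniform estimates}

For $R\ge1$, let $H_R(z)=(R^2+|z|^2)^{1/2}$ and $\Theta_R=H_R-R$. The function $\Theta_R$ is convex and $1$-Lipschitz, satisfies $(|z|-R)_+\le\Theta_R\le|z|$, and tends to zero pointwise as $R\to\infty$. Thus a subset of $\cP_1$ is relatively compact if and only if $\jb{\mu,\Theta_R}\to0$ uniformly on it.

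\begin{proposition}\label{moments}
Every solution of \eqref{MT} satisfies, for $q\ge1$ and $R\ge1$,
\begin{align}
\E\sup_tm(\mu_t)^q&\lesssim m(\mu_0)^q,\label{m1}\\
\E\sup_t\jb{\mu_t,\Theta_R}&\lesssim\jb{\mu_0,\Theta_R}+m(\mu_0)^2/R,\label{m2}\\
\E\sup_t\int\jb z^qd\mu_t&\lesssim\int\jb z^qd\mu_0+m(\mu_0)^{\max(q,2)}.\label{m3}
\end{align}
If $F$ is bounded, \eqref{m3} also holds with $\jb v$ in place of $\jb z$, with a constant depending on $\|F\|_\infty$.
\end{proposition}

\begin{proof}
Write $m_t=m(\mu_t)$. Equation \eqref{weak} extends to smooth $H$ for which $|H|/\jb z$, $|\nabla H|$ and $\jb z|\nabla^2H|$ are bounded. Indeed, for a cutoff $\chi$, the functions $H\chi(\cdot/n)$ obey such bounds uniformly in $n$. Dominated convergence then applies, by \eqref{sublinear}, Lemma \ref{cover} and the almost sure bound $\sup_tm_t<\infty$.

For $H=\jb z$, the It\^o correction is of size $m_t^2$, which is too large for Gronwall's lemma. We therefore adapt the test function to the current size of $m_t$. Let $R_k=4^km_0$, and let $\sigma_k$ be the first time at which $m_t=R_k$. On $[\sigma_k,\sigma_{k+1}]$, the drift and diffusion coefficients of $\jb{\mu_t,H_{R_k}}$ are bounded by $C(m_t+m_t^2/R_k)\lesssim R_k$. Since $\jb z\le H_{R_k}\le R_k+\jb z$, this quantity increases by at least $2R_k$ between $\sigma_k$ and $\sigma_{k+1}$, if $\sigma_{k+1}\le T$. The process
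\[
\sum_{k\ge0}R_k^{-1}\jb{\mu_{t\wedge\sigma_{k+1}}-\mu_{t\wedge\sigma_k},H_{R_k}}
\]
thus has bounded drift and diffusion coefficients, and it is at least $2n$ at time $\sigma_n$. The exponential martingale inequality gives $\Proba[\sigma_n\le T]\le Ce^{-n^2/C}$, and \eqref{m1} follows.

Now let $H\ge0$ be a convex test function of the above type, with $H(0,v)\le H(x,v)$. Suppose that for some $\varepsilon>0$ and $r\ge1$,
\begin{equation}\label{lyap}
(\jb z+m)|\nabla H|+(\jb z+m)^2|\nabla^2H|\lesssim H+\varepsilon m^r\qquad\text{for all }z\text{ and all }m\ge1 .
\end{equation}
Convexity gives $u\cdot\nabla_vH(z)\le H(0,u)+z\cdot\nabla H(z)$, and Lemma \ref{cover} gives $\int H(0,u[\mu])\,d\rho\lesssim\jb{\mu,H}$. Hence the drift of $Y_t=\jb{\mu_t,H}\ge0$ and the modulus of its diffusion coefficient are at most $C(Y_t+\varepsilon m_t^r)$. By \eqref{m1}, $\sup_tY_t$ is square integrable. The inequalities of Doob and Gronwall then yield
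\[
\E\sup_tY_t^2\lesssim Y_0^2+\varepsilon^2m_0^{2r}.
\]

For $H=\Theta_R$, the left-hand side of \eqref{lyap} is at most $C(|z|^2+m^2)/H_R\le C(2\Theta_R+m^2/R)$. This proves \eqref{m2}. For \eqref{m3}, take $H=g_n(\jb z)$, where $g_n(0)=0$ and $g_n'(s)=q\,(\frac{ns}{n+s})^{q-1}$. These convex functions increase to $s^q$, and satisfy $sg_n''\le(q-1)g_n'$ and $sg_n'\le qg_n$. With $s=\jb z$, the left-hand side of \eqref{lyap} is at most
\[
Cg_n(s)(1+m/s)^2\lesssim g_n(s)+m^{\max(q,2)},
\]
as one sees by separating the cases $s\ge m$ and $s<m$. We conclude by letting $n\to\infty$. If $F$ is bounded, \eqref{sublinear} holds with $\jb v$ in place of $\jb z$, and the same argument applies to $g_n(\jb v)$.
\end{proof}

\subsection{Averaging lemma along characteristics}

For $\varphi\in C_c^\infty(\R^d)$, let $\rho_\varphi=\int\varphi(v)f\,dv$. The averaging lemma of \cite{DR} requires the flux $uf$ to lie in $L^2$, which is out of reach here. We use only the time regularity \eqref{holder} of the velocities, and compare the characteristics with free motion over a short time depending on the frequency. This freezing device is borrowed from \cite{FP,DRo}, and the free part is estimated as in \cite{BD}. A stochastic averaging lemma in $L^1$, in Eulerian form, can be found in \cite{PS}.

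Let $P_k$ be the Fourier multiplier in $x$ with symbol $\chi(2^{-k}\xi)$, where $\chi\in C_c^\infty(B(0,2))$ is even and equal to $1$ on $B(0,1)$.

\begin{proposition}\label{averaging}
Let $f$ be the solution considered in Proposition \ref{Lp}, and let $O\subset\R^d$ be an open ball. For all $L,\Lambda\ge1$ and $k\ge0$,
\begin{align}
\E\sup_t\|(f_t-\Lambda)_+\|_{L^1}&\lesssim\|(f_0-L)_+\|_{L^1}+L/\Lambda,\label{av1}\\
\E\|\rho_\varphi-P_k\rho_\varphi\|_{L^1((0,T)\times O)}&\lesssim\|(f_0-L)_+\|_{L^1}+\sqrt L\,2^{-k/8}.\label{av2}
\end{align}
In \eqref{av2}, the constant also depends on $\varphi$, $O$ and an upper bound for $m(\mu_0)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{Lp} to $g_0=\min(f_0,L)$. Then $\E\sup_t\|g_t\|_{L^2}^2\lesssim L$, and $f_t-g_t\ge0$ has mass $\|(f_0-L)_+\|_{L^1}$. Since $(f-\Lambda)_+\le f-g+g^2/\Lambda$, we obtain \eqref{av1}.

Let $\varrho=\int\varphi g\,dv$ and $\Delta_k=P_{k+1}-P_k$. The operators $P_k$ are uniformly bounded on $L^1$ and converge strongly to the identity. For \eqref{av2}, it is therefore enough to prove
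\begin{equation}\label{block}
\E\|\Delta_k\varrho\|_{L^1((0,T)\times O)}\lesssim\sqrt L\,2^{-k/8}.
\end{equation}
Set $h=2^{-3k/4}$. The times $t\le h$ contribute at most $Ch$. For $0<s<h<t$, define
\[
\varrho^s_t(x)=\int\varphi(v)\,g_{t-s}(x-sv,v)\,dv,\qquad\overline\varrho_t=\frac1h\int_0^h\varrho^s_t\,ds .
\]
If $\zeta_k$ is the convolution kernel of $\Delta_k$, then
\[
\Delta_k(\varrho_t-\varrho^s_t)(x)=\int\Big[\varphi(V_t)\zeta_k(x-X_t)-\varphi(V_{t-s})\zeta_k(x-X_{t-s}-sV_{t-s})\Big]g_0\,da .
\]
We have $\|\zeta_k\|_{L^1}\lesssim1$ and $\|\nabla\zeta_k\|_{L^1}\lesssim2^k$. By \eqref{holder},
\[
\E\|\Delta_k(\varrho_t-\varrho_t^s)\|_{L^1}\lesssim\E\int\Big(|V_t-V_{t-s}|+2^k\int_{t-s}^t|V_r-V_{t-s}|\,dr\Big)f_0\,da\lesssim h^{1/2}+2^kh^{3/2}\lesssim2^{-k/8}.
\]
Averaging in $s$, the same bound holds for $\varrho_t-\overline\varrho_t$.

It remains to estimate $\overline\varrho$. Denote by a hat the Fourier transform in $x$. Jensen's inequality gives
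\[
\int_h^T|\widehat{\overline\varrho}_t(\xi)|^2dt\le\frac1h\int_0^T\!\!\int_\R\Big|\int e^{-is\xi\cdot v}\varphi(v)\widehat g_t(\xi,v)\,dv\Big|^2ds\,dt\lesssim\frac1{h|\xi|}\int_0^T\!\!\int|\widehat g_t(\xi,v)|^2\,dv\,dt .
\]
The last step uses Plancherel's identity in the direction of $\xi$, and the Cauchy-Schwarz inequality on the support of $\varphi$ in the other directions. The symbol of $\Delta_k$ vanishes for $|\xi|<2^k$. Hence
\[
\E\|\Delta_k\overline\varrho\|_{L^2((h,T)\times\R^d)}\lesssim(h2^k)^{-1/2}\sqrt L=\sqrt L\,2^{-k/8}.
\]
Since $O$ is bounded, \eqref{block} follows.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{tight}
Let $\mu^n$ be martingale solutions of \eqref{MT} for a uniform family of coefficients $(\psi_n,\tpsi_n,F_n,\phi_n)$, with $\mu^n_0\to\mu_0$ in $\cP_1$. Then $(\mu^n)$ is tight in $C([0,T];\cP_1)$.
\end{proposition}

\begin{proof}
By \eqref{m2},
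\begin{equation}\label{tails}
\lim_{R\to\infty}\sup_n\E\sup_t\jb{\mu^n_t,\Theta_R}=0 .
\end{equation}
Choose $R_k\to\infty$, $k\ge1$, for which this supremum is at most $4^{-k}$. With probability at least $1-\varepsilon$, the path $\mu^n$ stays in the compact set
\[
\mathcal K_\varepsilon=\{\nu\in\cP_1:\ \jb{\nu,\Theta_{R_k}}\le2^{-k}/\varepsilon\text{ for all }k\}.
\]
For $\Psi\in C_c^\infty(\R^{2d})$, the two integrands in \eqref{weak} are bounded by $C_\Psi\,m(\mu^n_s)^2$. By \eqref{m1}, this gives $\E|\jb{\mu^n_t-\mu^n_s,\Psi}|^4\le C|t-s|^2$ uniformly in $n$. By Kolmogorov's criterion, the processes $\jb{\mu^n,\Psi}$ are tight in $C([0,T])$. A countable separating family of functions $\Psi$ defines the uniform structure of the compact set $\mathcal K_\varepsilon$. The Arzel\`a-Ascoli theorem concludes the proof.
\end{proof}

\subsection{Passage to the limit in the martingale problem}

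In the setting of Proposition \ref{tight}, let $\beta^n$ be the Brownian motion driving $\mu^n$. By Skorokhod's theorem, we may assume that, along a subsequence,
\begin{equation}\label{skoro}
(\mu^n,\beta^n)\to(\mu,\beta)\quad\text{in }C([0,T];\cP_1\times\R),\text{ almost surely.}
\end{equation}
The coefficients of the $n$-th equation carry an index $n$.

\begin{proposition}\label{limit}
Assume \eqref{skoro}, and that $(\psi_n,\tpsi_n,F_n)\to(\psi,\tpsi,F)$ locally uniformly. Suppose that for all $\Psi\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{uconv}
\jb{\mu^n_t,u_n[\mu^n_t]\cdot\nabla_v\Psi}\to\jb{\mu_t,u[\mu_t]\cdot\nabla_v\Psi}\quad\text{in measure on }\Omega\times[0,T].
\end{equation}
Then $\mu$ solves \eqref{MT} with the Brownian motion $\beta$. The same holds for \eqref{SLA} if the $\mu_t$ have densities and \eqref{uconv} holds with $u_0$ on the right-hand side. Condition \eqref{uconv} is satisfied whenever $\phi_n\to\phi$ uniformly.
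\end{proposition}

\begin{proof}
Recall that $\jb{\nu_n,h_n}\to\jb{\nu,h}$ if $\nu_n\to\nu$ in $\cP_1$ and if the continuous functions $h_n$ converge to $h$ locally uniformly, with $|h_n|\le C\jb z$. It follows that $L_n^{CS}[\mu^n_t]$, $K_n[\mu^n_t]$ and then $S_n[\mu^n_t]$ converge locally uniformly to their counterparts for $\mu_t$. Together with \eqref{uconv}, this shows that
\[
b^n_t=\jb{\mu^n_t,\mathcal L_n[\mu^n_t]\Psi}\qquad\text{and}\qquad k^n_t=\jb{\mu^n_t,K_n[\mu^n_t]\cdot\nabla_v\Psi}
\]
converge in measure to the corresponding quantities $b_t$ and $k_t$. By \eqref{m1}, they converge in $L^q(\Omega\times[0,T])$ for all finite $q$.

We identify the stochastic integral as in \cite{HS}. Let $M^n_t=\jb{\mu^n_t-\mu^n_0,\Psi}-\int_0^tb^n_s\,ds$. The processes
\[
\beta^n_t,\qquad(\beta^n_t)^2-t,\qquad M^n_t,\qquad(M^n_t)^2-\int_0^t(k^n_s)^2ds,\qquad M^n_t\beta^n_t-\int_0^tk^n_s\,ds
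\]
are martingales. Their increments over $[s,t]$ are thus orthogonal to every bounded continuous function of $(\mu^n,\beta^n)|_{[0,s]}$, and these identities pass to the limit. For the filtration generated by $(\mu,\beta)$, the process $\beta$ is therefore a Brownian motion, and $M-\int k\,d\beta$ is a martingale with zero quadratic variation. This is \eqref{weak}.

Finally, let $\phi_n\to\phi$ uniformly, and fix $(\omega,t)$. On an auxiliary space, take random variables $(x_n,v_n)\to(x,v)$ almost surely, with laws $\mu^n_t$ and $\mu_t$. The numerator and denominator of $u_n[\mu^n_t]$ converge locally uniformly, and $\phi*\rho_t(x)>0$ almost surely. Hence $u_n[\mu^n_t](x_n)\to u[\mu_t](x)$ almost surely. This sequence is uniformly integrable, by Lemma \ref{cover} with $G(v)=(|v|-R)_+$. This proves \eqref{uconv}.
\end{proof}

The same proof applies to a sequence of \emph{pairs} of solutions, each pair being defined on one basis. Using the filtration generated by the limiting pair and $\beta$, we find that the limit is again a pair of solutions on one basis.

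\begin{proof}[Proof of Theorem \ref{thm1}]
Part (ii) is contained in Proposition \ref{moments}, and part (iii) in Propositions \ref{tight} and \ref{limit}.

For (i), truncation and mollification provide a uniform family of coefficients in $C_c^\infty$ which converge locally uniformly to the given ones, with $\phi_n\to\phi$ uniformly. Let $\mu^n_0$ be the normalized restriction of $\mu_0$ to $B(0,n)$, and let $\mu^n$ be given by Proposition \ref{flow}. Propositions \ref{tight} and \ref{limit} yield a martingale solution $\mu$ issued from $\mu_0$.

Suppose that $\mu_0=f_0\,dz$. Then $f_0^n\to f_0$ in $L^1$, and $\|f_0^n\|_{L^p}\to\|f_0\|_{L^p}$ for all $p$. The functional
\[
D_\Lambda(\nu)=\sup\Big\{\jb{\nu,\Psi}-\Lambda\int\Psi\,dz:\ \Psi\in C_c(\R^{2d}),\ 0\le\Psi\le1\Big\}
\]
is lower semicontinuous. It equals $\|(f-\Lambda)_+\|_{L^1}$ when $\nu=f\,dz$, and in general it dominates the mass of the singular part of $\nu$. By Fatou's lemma, $\E\sup_tD_\Lambda(\mu_t)$ obeys the bound \eqref{av1}. Letting $\Lambda\to\infty$ and then $L\to\infty$, we see that almost surely every $\mu_t$ has a density. The $L^p$ bounds of Proposition \ref{Lp} and the estimate \eqref{av2} pass to the limit in the same way, since by duality the norms involved are lower semicontinuous on $C([0,T];\cP_1)$.
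\end{proof}

\subsection{Strong local alignment}

\begin{proof}[Proof of Theorem \ref{thm2}]
Multiplying $\phi$ by a constant does not change $u$, so we may assume $\int\phi=1$. Since $C_{\phi_r}=C_\phi$, the coefficients form a uniform family, and so do the approximations used to construct the $f^r$. Hence $(f^r)$ is tight, and \eqref{av1}, \eqref{av2} and the $L^p$ and moment bounds hold uniformly in $r$. Let $r_n\to0$, and assume \eqref{skoro} for $f^n=f^{r_n}$. As above, the limit has densities $f_t$ and inherits all these bounds. It remains to check \eqref{uconv}.

For fixed $k$, \eqref{skoro} implies that $P_k\rho^n_\varphi\to P_k\rho_\varphi$ pointwise and boundedly. We use \eqref{av2} for $f^n$ and $f$, and let $n$, $k$ and $L$ tend to infinity in this order. This shows that $\rho^n_\varphi\to\rho_\varphi$ in $L^1(\Omega\times(0,T)\times O)$. We deduce that
\begin{equation}\label{strongav}
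\int\Phi f^n\,dv\to\int\Phi f\,dv\quad\text{in }\mathbb L:=L^1(\Omega\times(0,T)\times\R^d)
\end{equation}
for every continuous $\Phi$ with $|\Phi(z)|\le C\jb z$. Indeed, \eqref{tails} reduces the claim to compactly supported $\Phi$, and such a function is a uniform limit of sums of products $\chi(x)\varphi(v)$ of test functions.

In particular, $\rho^n\to\rho$ and $j^n\to j$ in $\mathbb L$. Since $\phi_{r_n}$ is an approximate identity, $\phi_{r_n}*\rho^n$ and $\phi_{r_n}*j^n$ have the same limits. Along a subsequence, $u^n:=u_n[f^n]$ therefore converges to $u_0:=u_0[f]$ almost everywhere on $\{\rho>0\}$.

Let $w^n=\int\nabla_v\Psi f^n\,dv$ and $w=\int\nabla_v\Psi f\,dv$, so that $|w^n|\le C\rho^n$ and $|w|\le C\rho$. Let $\Pi_R$ be the projection of $\R^d$ onto the closed ball of radius $R$. By \eqref{strongav} and dominated convergence, $\Pi_R(u^n)\cdot w^n\to\Pi_R(u_0)\cdot w$ in $\mathbb L$. On the other hand, Lemma \ref{cover} gives
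\[
\|(u^n-\Pi_R(u^n))\cdot w^n\|_{\mathbb L}\le C\,\E\int_0^T\!\!\int(|v|-R)_+f^n\,dz\,dt .
\]
By \eqref{tails}, this tends to zero as $R\to\infty$, uniformly in $n$. The same argument applies to $u_0$ and $w$. Thus $u^n\cdot w^n\to u_0\cdot w$ in $\mathbb L$, which implies \eqref{uconv}.
\end{proof}

\section{Uniqueness and mean-field limit}\label{sec4}

\subsection{Weak-strong stability}

Assume (B). The coefficients are not Lipschitz on $\cP_2$, but they satisfy a Lipschitz estimate as soon as \emph{one} of the two measures is compactly supported.

\begin{lemma}\label{onesided}
Let $\mu$ be a probability measure supported in $\{|z|\le M\}$, with $\phi*\rho\ge1/M$ on the support of $\rho$. For every $\nu\in\cP_2$ and every coupling $\pi$ of $\mu$ and $\nu$,
\[
\int\Big(|\cB[\mu](z)-\cB[\nu](z')|^2+|K[\mu](z)-K[\nu](z')|^2\Big)d\pi\le C_M\int|z-z'|^2d\pi .
\]
\end{lemma}

\begin{proof}
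Let $\Delta^2=\int|z-z'|^2d\pi$ and $\delta=|z-z'|+\Delta$. A prime denotes a quantity computed from $(\nu,z')$ instead of $(\mu,z)$. Each of $L^{CS}$, $K-F$, $\phi*\rho$ and $\phi*j$ is the integral of a product $hY$, where $h$ is a bounded Lipschitz weight and $Y$ is an affine function of the velocities, with $|Y|\le C_M$. We integrate the identity
\[
hY-h'Y'=(h-h')Y+h'(Y-Y')
\]
against $\pi$. It shows that each of these four quantities differs from its primed version by at most $C_M\delta$. Thus $|K-K'|\le C_M\delta$. Since $|K|\le C_M$ on the support of $\mu$, the same identity then gives $|S-S'|\le C_M\delta$.

There is $c_M>0$ such that $\delta\le c_M$ implies $(\phi*\rho)'\ge1/(2M)$. In that case $|u-u'|\le C_M\delta$. If $\delta>c_M$, we use $|u|\le M$ to write
\[
|u-u'|\le2M+(|u'|-M)_+\le C_M\delta+(|u'|-M)_+ .
\]
Finally, Lemma \ref{cover} gives $\int(|u'|-M)_+^2\,d\nu\le C_\phi\int(|v'|-M)_+^2\,d\nu\le C_\phi\Delta^2$.
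\end{proof}

To represent an arbitrary solution by characteristics, we use the superposition principle of Lacker, Shkolnikov and Zhang \cite[Theorem 1.3]{LSZ}. We state it in the case of a single common noise and no individual noise.

\begin{proposition}[\cite{LSZ}]\label{super}
Let $(\mathcal G_t)$ be a filtration with $\mathcal G_T$ countably generated, and let $\beta$ be a $(\mathcal G_t)$-Brownian motion. Let $b,\gamma$ be progressively measurable random vector fields on $\R^{2d}$. Let $\nu$ be a continuous adapted process of probability measures such that, for all $\Psi\in C_c^\infty$,
\[
d\jb{\nu_t,\Psi}=\jb{\nu_t,b_t\cdot\nabla\Psi+\tfrac12\gamma_t\gamma_t^T:\nabla^2\Psi}\,dt+\jb{\nu_t,\gamma_t\cdot\nabla\Psi}\,d\beta_t .
\]
Assume that $\E\int_0^T\jb{\nu_t,|b_t|^p+|\gamma_t|^{2p}}\,dt<\infty$ for some $p>1$. Then, on an extension of the filtered space on which $\beta$ remains a Brownian motion, there is a continuous adapted solution of $dZ'_t=b_t(Z'_t)\,dt+\gamma_t(Z'_t)\,d\beta_t$ such that, for each $t$, the conditional law of $Z'_t$ given $\mathcal G_T$ is $\nu_t$.
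\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
We begin with (iii). Let $Z$ and $\mu$ be given by Proposition \ref{flow}, and $\tau_M$ by \eqref{tauM}. Let $\nu$ be a solution with $\nu_0\in\cP_q$, $q>2$, and let $(\mathcal G_t)$ be generated by $(\nu,\beta)$. By \eqref{m3}, \eqref{sublinear} and Lemma \ref{cover}, Proposition \ref{super} applies with $b=(v,\cB[\nu])$, $\gamma=(0,K[\nu])$ and $p=q/2$.

Since $\nu_0$ is deterministic, $Z'_0$ is independent of $\mathcal G_T$. After adding an independent uniform variable at time $0$, we can find a random label $a\in\Sigma$ such that $(a,Z'_0)$ is a $W_2$-optimal coupling of $\mu_0$ and $\nu_0$, independent of $\mathcal G_T$. Conditionally on $\mathcal G_T$, the law of $(Z_t(a),Z'_t)$ is then a coupling of $\mu_t$ and $\nu_t$. Lemma \ref{onesided} applies to it on the event $\{t<\tau_M\}$, which belongs to $\mathcal G_T$ up to a null set. With $D_t=|Z_t(a)-Z'_t|$, Doob's inequality gives
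\[
\E\sup_{s\le t\wedge\tau_M}D_s^2\le3W_2(\mu_0,\nu_0)^2+C_M\int_0^t\E\big[\mathbf 1_{s<\tau_M}D_s^2\big]ds .
\]
The last integrand is bounded, by \eqref{m3}. Gronwall's lemma yields $\E\sup_{t\le\tau_M}D_t^2\le C_MW_2(\mu_0,\nu_0)^2$. Moreover,
\[
W_2(\mu_t,\nu_t)^2\le\E\Big[\sup_{s\le\tau_M}D_s^2\,\Big|\,\mathcal G_T\Big]
\]
holds for rational $t\le\tau_M$, and then for all $t\le\tau_M$ by lower semicontinuity. This proves \eqref{stability}. Taking $\nu_0=\mu_0$ and letting $M\to\infty$, we find that $\mu_0\in\mathcal U$.

For two solutions on one basis, let $\mathbf d(\mu,\nu)=\E[1\wedge\sup_tW_1(\mu_t,\nu_t)]$. Let $\mathfrak D(\mu_0)$ be the supremum of $\mathbf d$ over all such pairs issued from $\mu_0$, so that $\mathcal U=\{\mathfrak D=0\}$. Propositions \ref{tight} and \ref{limit}, applied to pairs, show that
\begin{equation}\label{usc}
\limsup_n\mathbf d(\mu^n,\nu^n)\le\mathfrak D(\mu_0)\qquad\text{whenever }\mu^n_0\to\mu_0\text{ and }\nu^n_0\to\mu_0\text{ in }\cP_1 .
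\end{equation}
In particular, $\mathfrak D$ is upper semicontinuous and $\mathcal U=\bigcap_k\{\mathfrak D<1/k\}$ is a $G_\delta$ set. It is dense because it contains the compactly supported measures. This argument, modelled on Orlicz's theorem for differential equations \cite{Or}, proves (i).

For (ii), we argue as Gy\"ongy and Krylov \cite{GK}. Let $\mu_0\in\mathcal U$, and approximate it in $\cP_1$ by compactly supported measures. By \eqref{usc}, the corresponding strong solutions form a Cauchy sequence in probability. Their limit $\mu$ is adapted to the completed filtration of $\beta$, and it is a solution by Proposition \ref{limit}. Next, \eqref{usc} gives $\mathbf d(\mu,\nu^n)\to0$, and \eqref{m1} upgrades this to convergence in every $L^q(\Omega)$.

Finally, the It\^o form of \eqref{particles} has locally Lipschitz coefficients, since its denominators are at least $\phi(0)/N$. Proposition \ref{flow}, applied to $\mu^N_0$, shows that its solution is global and that its empirical measure solves \eqref{MT}.
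\end{proof}

\subsection{Non-uniqueness}

We now prove Theorem \ref{thm4}. The datum is an infinite row of light clouds which are almost at rest. Each has a much heavier cloud passing by, just out of range. If a light cloud is nudged into this range, it is dragged along, and it then nudges the preceding light cloud. The delays are summable, so that this chain reaction can come in from infinity at time $0$. It can also never start.

We first take $F=0$. We may assume $T\ge1$, since the two solutions will differ at arbitrarily small times. All estimates are made on $[0,1]$. The characteristics satisfy
\begin{equation}\label{duhamel}
V_t=e^{-(t-s)}V_s+\int_s^te^{-(t-r)}u[\mu_r](X_r)\,dr ,
\end{equation}
where $u$ is a weighted mean of the velocities found at distance less than $1$.

\medskip
\emph{Step 1: the datum.} In the plane of the first two coordinates, let
\[
p_k=\Big(\frac{3k}4,0\Big),\qquad n_k=\frac14\big(1,(-1)^k\sqrt{15}\big),\qquad e_k=\frac14\big(\sqrt{15},-(-1)^k\big).
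\]
The unit vectors $n_k$ and $e_k$ satisfy $n_k\cdot e_k=0$ and $n_{k-1}\cdot e_k=\sqrt{15}/8$. Hence every $e_k$ lies in the closed convex cone $\mathcal C=\{v\in\R^d:\ n_0\cdot v\ge0,\ n_1\cdot v\ge0\}$. Set
\[
\theta=10^{-3},\qquad\lambda_k=e^{-\theta k},\qquad\delta_k=\lambda_k^{26},\qquad\ell_k=c_0e^{-2\theta k^2},\qquad h_k=c_0e^{-\theta k^2}.
\]
We use the indices $k\ge k_0$, where $k_0$ is large, and choose $c_0$ so that $\sum_{k\ge k_0}(\ell_k+h_k)=1$. Note that
\begin{equation}\label{ratios}
\ell_{k+1}/\ell_{k-1}=\lambda_k^8,\qquad\ell_k/h_k\le\delta_k .
\end{equation}
Fix a smooth probability density $\chi$ supported in $\{|x|\le1,\ |v|\le1,\ v\in\mathcal C\}$, and let $\chi_k=\delta_k^{-2d}\chi(\cdot/\delta_k)$. Define
\[
f_0(x,v)=\sum_{k\ge k_0}\Big[\ell_k\,\chi_k(x-p_k,v)+h_k\,\chi_k\big(x-p_k-(1+\lambda_k^{25})n_k,\ v-\lambda_k^{12}e_k\big)\Big].
\]
We call the two terms of index $k$ the \emph{light} and the \emph{heavy} cloud $k$. Their masses decay faster than any power of $\delta_k$, so $f_0$ belongs to the Schwartz class.

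Let $\mu^N_0$ be obtained by keeping the clouds of index $k\le N$ and normalizing the mass; the normalization has no effect on $u$. Let $\nu^N_0$ be obtained from $\mu^N_0$ by adding $\lambda_N^{12}e_N$ to the velocities of the light cloud $N$. Both measures converge to $f_0$ in $\cP_1$. Let $\mu^N$ and $\nu^N$ be the corresponding solutions given by Proposition \ref{flow}. In what follows, constants do not depend on $k$, $k_0$ or $N$.

\medskip
\emph{Step 2: properties common to $\mu^N$ and $\nu^N$.} By \eqref{duhamel} and Gronwall's lemma, a closed convex set which contains all velocities at time $0$ does so at all times. Velocities thus stay in $\mathcal C$ and have modulus at most $2\lambda_{k_0}^{12}$. In particular, along every characteristic,
\begin{equation}\label{monotone}
e^t\,n_0\cdot V_t\quad\text{and}\quad e^t\,n_1\cdot V_t\quad\text{are non-negative and non-decreasing.}
\end{equation}
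For $k_0$ large, the light and heavy clouds $k$ stay within distance $10^{-2}$ of $p_k$ and $q_k=p_k+n_k$ respectively. For $i=k-l\ne0$,
\[
|p_k-p_l|=\tfrac34|i|,\qquad|q_k-q_l|\ge\tfrac32,\qquad|q_k-p_l|^2=1+\tfrac9{16}i^2+\tfrac38i\ge\tfrac{19}{16}.
\]
Consequently, the heavy cloud $k$ interacts only with itself and possibly with the light cloud $k$. The light cloud $k$ interacts with the light clouds $k-1,k,k+1$ that are present, through values of $\phi$ bounded from below, and possibly with the heavy cloud $k$.

Let $D(t)$ be the supremum of $|V_t-\lambda_k^{12}e_k|$ over the heavy cloud $k$. By \eqref{ratios}, the light cloud has relative weight $O(\delta_k)$ in the mean seen by a heavy particle. Thus $D(t)\le\delta_k+\int_0^t(D(s)+C\delta_k)\,ds$. In the heavy cloud $k$, we therefore have
\begin{equation}\label{heavy}
V_t=\lambda_k^{12}e_k+O(\delta_k),\qquad X_t=p_k+(1+\lambda_k^{25})n_k+t\lambda_k^{12}e_k+O(\delta_k).
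\end{equation}

If $d>2$, denote by $\perp$ the last $d-2$ coordinates. Let $Y(t)$ be the supremum of $|V_t^\perp|/\delta_k$ over all $k$ and all particles in the clouds of index $k$. Only neighbouring indices interact, and $\delta_{k-1}=e^{26\theta}\delta_k$. Hence
\begin{equation}\label{neighbours}
Y(t)\le1+e^{26\theta}\int_0^tY(s)\,ds .
\end{equation}
It follows that $V^\perp$ and $X^\perp$ are $O(\delta_k)$ in the clouds of index $k$.

\medskip
\emph{Step 3: in $\mu^N$, the light clouds stay almost at rest.} As long as no light particle interacts with a heavy one, \eqref{neighbours} also holds for the supremum of $|V_t|/\delta_k$ over the light clouds. In the light cloud $k$, this gives
\begin{equation}\label{quiet}
|V_t|+|X_t-p_k|\le C\delta_k .
\end{equation}
By \eqref{heavy}, the distance between the two clouds of index $k$ is then at least $1+\lambda_k^{25}-C\lambda_k^{26}>1$. By continuity, no such interaction begins, and \eqref{quiet} holds on $[0,1]$.

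\medskip
\emph{Step 4: in $\nu^N$, the chain reaction reaches every cloud.} We claim that for $k_0\le k\le N$,
\begin{equation}\label{trigger}
n_{k-1}\cdot V_t\ge\lambda_k^{14}\quad\text{at time }t=\lambda_k,\text{ throughout the light cloud }k .
\end{equation}
For $k=N$, this follows from the definition of $\nu^N_0$ and \eqref{monotone}. Assume the claim for $k+1$, and write $\lambda=\lambda_k$. By \eqref{monotone}, we have $n_k\cdot V_t\gtrsim\lambda^{14}$ in the light cloud $k+1$ for $t\ge\lambda_{k+1}$. Split $[\lambda_{k+1},\lambda]$ into three consecutive intervals $I_1,I_2,I_3$ of equal length, which is $\gtrsim\lambda$.

Suppose that a characteristic $(X,V)$ of the light cloud $k$ violates \eqref{trigger}. Let $\alpha(t)\in[0,1]$ be the fraction of $\phi*\rho_t(X_t)$ which is due to the heavy cloud $k$. All velocities lie in $\mathcal C$, so \eqref{heavy} gives $n_{k-1}\cdot u\gtrsim\alpha\lambda^{12}$ along this characteristic. From \eqref{duhamel} and \eqref{monotone}, we deduce
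\begin{equation}\label{small}
\int_0^\lambda\alpha(t)\,dt\lesssim\lambda^2,\qquad|n_{k-1}\cdot(X_t-p_k)|\lesssim\lambda^{15}\quad\text{for }t\le\lambda .
\end{equation}

The light clouds contribute at most $3\ell_{k-1}$ to $\phi*\rho_t(X_t)$, and the light cloud $k+1$ contributes $\gtrsim\ell_{k+1}$. By \eqref{ratios},
\[
n_k\cdot u\gtrsim(1-\alpha)\,\lambda^8\lambda^{14}\qquad\text{on }I_1 .
\]
By \eqref{small}, $\int_{I_1}(1-\alpha)\,dt\gtrsim\lambda$. Hence $n_k\cdot V_t\gtrsim\lambda^{23}$ on $I_2\cup I_3$. The displacement $y_t=n_k\cdot(X_t-p_k)$ is non-decreasing, with $|y_0|\le\lambda^{26}$. We obtain
\[
\lambda^{24}\lesssim y_t\le\lambda\qquad\text{on }I_3 .
\]
Since $e_k$ is a linear combination of $n_k$ and $n_{k-1}$, \eqref{small} also gives $|e_k\cdot(X_t-p_k)|\lesssim y_t+\lambda^{15}$ on $I_3$.

Let $X'_t$ be the position of any particle of the heavy cloud $k$. By \eqref{heavy} and the bound on the transverse coordinates, for $t\in I_3$ and $k_0$ large,
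\[
|X_t-X'_t|^2\le(1-y_t+2\lambda^{25})^2+C(y_t+\lambda^{13})^2\le1-y_t\le1-\lambda^{25}.
\]
By \eqref{badphi}, it follows that $\phi(X_t-X'_t)\ge e^{-(25\theta k)^2}=e^{-\frac58\theta k^2}$. The heavy cloud thus contributes at least $c_0e^{-\frac{13}8\theta k^2}$ to $\phi*\rho_t(X_t)$, and this exceeds $3\ell_{k-1}$ for $k_0$ large. Therefore $\alpha\ge1/2$ on $I_3$, which contradicts \eqref{small}. This proves \eqref{trigger}.

\medskip
\emph{Step 5: conclusion.} By Propositions \ref{tight} and \ref{limit}, subsequences of the deterministic solutions $\mu^N$ and $\nu^N$ converge in $C([0,T];\cP_1)$ to solutions $\mu$ and $\nu$ issued from $f_0$. Both have bounded densities, by Proposition \ref{Lp}. At time $\lambda_k$, \eqref{trigger} and \eqref{quiet} give in the limit
\[
\nu_{\lambda_k}\big(\{|x-p_k|\le10^{-2},\ |v|\ge\lambda_k^{14}\}\big)\ge\ell_k,\qquad
\mu_{\lambda_k}\big(\{|x-p_k|<10^{-1},\ |v|>\lambda_k^{15}\}\big)=0 .
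\]
Hence $\mu_{\lambda_k}\ne\nu_{\lambda_k}$ for every $k\ge k_0$.

For a general constant $F$, we apply the shift $(x,v)\mapsto(x+F\int_0^t\beta_s\,ds,\ v+F\beta_t)$ to all the measures above. The force $u-v$ is invariant under this shift, and $K=F$, $S=0$. The shifted characteristics therefore solve \eqref{chara}. By Proposition \ref{limit}, the shifted limits are two distinct strong solutions.

Finally, by Theorem \ref{thm3}, each $\mu^N$ and each $\nu^N$ is a limit of empirical measures of \eqref{particles}. A diagonal extraction gives the same property for $\mu$ and $\nu$. This completes the proof of Theorem \ref{thm4}.\qed

\end{document}
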